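# A short proof of the existence theorem for weighted extremal Kähler metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Han–Liu and Di Nezza–Jubert–Lahdili that coercivity of the weighted Mabuchi functional modulo automorphisms implies the existence of a weighted extremal metric. The proof uses one a priori estimate, for an equation with smooth bounded data. It needs no estimates with unbounded twist, no weak solutions, no Moser iteration, no singular perturbation and no convexity along weak geodesics. As in recent work of Jubert–Pan, the weight need not be log-concave.

## 1. Introduction

### 1.1. Statements

Let $X$ be a compact connected Kähler manifold of dimension $n$. Let $T$ be a compact torus in the reduced automorphism group $\mathrm{Aut}_r(X)$, and let $\mathrm{Aut}_T(X)$ be the identity component of the centralizer of $T$ in $\mathrm{Aut}(X)$. Fix a compact group $K$ with $T\subset K\subset \mathrm{Aut}_T(X)$ and a $K$-invariant Kähler form $\omega$. Put $dd^c=\sqrt{-1}\,\partial\bar\partial$ and
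$$\mathcal H=\{\varphi\in C^\infty(X)^K:\ \omega_\varphi=\omega+dd^c\varphi>0\}.$$
The $T$-moment maps $m_\varphi=(m_\varphi^\alpha)$ are normalized to have a common image $P$, a compact polytope [La1, Lemma 1].

Let $v>0$ and $w$ be smooth functions on $P$. With $m=m_\varphi$, Lahdili's equation is
$$S_v(\varphi):=v(m)\,\mathrm{Scal}(\omega_\varphi)-2v_\alpha(m)\Delta_\varphi m^\alpha-v_{\alpha\beta}(m)\langle\partial m^\alpha,\partial m^\beta\rangle_\varphi=w(m).\tag{1}$$
It is the Euler–Lagrange equation of the weighted Mabuchi functional [La1], defined by
$$dM(\varphi)f=-\int f\,\big(S_v(\varphi)-w(m)\big)\,\omega_\varphi^n,\qquad M(0)=0.$$

Aubin's functionals $I(\varphi)=\int\varphi(\omega^n-\omega_\varphi^n)$ and $J(\varphi)=\int_0^1I(s\varphi)\,ds/s$ satisfy $0\le J/n\le I-J\le nJ$. For $\sigma\in\mathrm{Aut}_T(X)$, let $\sigma\cdot\varphi$ be a potential of $\sigma^*\omega_\varphi$. For a subgroup $G$, put $J_G(\varphi)=\inf_{\sigma\in G}J(\sigma\cdot\varphi)$.

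**Theorem 1.** *Let $G\subset\mathrm{Aut}_T(X)$ be a subgroup that centralizes $K$. If $M\ge\delta J_G-C$ on $\mathcal H$ for some $\delta,C>0$, then $M$ attains its minimum on $\mathcal H$. In particular, (1) has a smooth solution.*

For weighted extremal metrics one takes $w=w_0\ell_{\rm ext}$ with $w_0>0$. Here $\ell_{\rm ext}$ is the affine function for which $\int(S_v-w(m))\,\ell(m)\,\omega_\varphi^n=0$ for all affine $\ell$. The functional $M$ extends, by the Chen–Tian formula, to the space $\mathcal E^1_K$ of $K$-invariant finite energy potentials.

**Theorem 2.** *Let $v,w_0>0$ and $w=w_0\ell_{\rm ext}$. Suppose that $\mathbb G=K_{\mathbb C}\subset\mathrm{Aut}_T(X)$ is reductive with center $\mathbb T$, and that $K$ contains a maximal torus of $\mathrm{Aut}_T(X)$. The following are equivalent.*

*(i) Equation (1) has a $T$-invariant solution in $[\omega]$, unique up to $\mathrm{Aut}_T(X)$.*

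*(ii) $M\ge\delta J_{\mathbb T}-C$ on $\mathcal E^1_K$ for some $\delta,C>0$.*

For log-concave $v$, this is the main theorem of Han–Liu [HL]. They use a weighted version of $J$, which lies between two positive multiples of $J$ and so gives the same condition.

### 1.2. Previous work

In the unweighted case, existence is due to Chen–Cheng [CC] and He [He]. For log-concave $v$ it was proved by Han–Liu [HL] and by Di Nezza–Jubert–Lahdili [DJL], who allow general $w$. Jubert–Pan [JP] removed log-concavity by using the Chern–Lu formula in the integral Laplacian estimates, keeping the rest of the argument. Uniqueness is due to Lahdili [La2]. The implication from existence to coercivity is due to Apostolov–Jubert–Lahdili [AJL].

These existence proofs follow Chen's continuity path [Ch] and share four components.

1. The path is started by Hashimoto's singular perturbation argument [Ha].
2. Solutions are bounded by a $C^0$ estimate, an integral Laplacian estimate and a Moser iteration.
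3. Their energy is controlled because they minimize a twisted functional. This rests on convexity along weak geodesics.
4. At the end of the path the solutions are moved by automorphisms, and control of the twisting form is lost. One then needs a second, harder set of estimates, a weak limit, and a regularity theorem for that limit.

### 1.3. What is new

The contribution is the proof, which makes three changes.

* **Components 1 and 3 are removed.** Every potential is an exact critical point of a suitably twisted functional. Running the continuity method from each potential shows directly that $M+t\mathcal J$ has a smooth minimizer, where $\mathcal J$ is the weighted $I-J$ (Proposition 7).
* **Component 4 is removed.** Since $M$ is $G$-invariant, this minimizer minimizes $\mathcal J$ on its own $G$-orbit. Coercivity modulo $G$ therefore bounds it without moving it.
* **The Moser iteration is replaced by the maximum principle.** The barrier is of the same kind as in the $C^0$ estimate (Step 3 of Proposition 5).

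Several ideas are borrowed, and are proved here in the form needed. Step 1 below is Chen–Cheng's auxiliary Monge–Ampère argument, with a right-hand side modelled on Guo–Phong [GP]. The conclusion of Step 2, and the observation that the Chern–Lu formula needs no concavity, are due to Jubert–Pan. The test function in Step 3 modifies one of Chen–Cheng. Minimizing $I-J$ along an orbit goes back to Bando–Mabuchi [BM], and related comparisons of twisted minimizers appear in [BDL] and [BJ, Appendix B].

### 1.4. What is quoted

Besides linear elliptic theory and standard Kähler identities, the proof of Theorem 1 uses three classical results.

* **(Y)** [Ya, Ko] Every smooth positive volume form of mass $\int\omega^n$ equals $\omega_\psi^n$ for a unique Kähler potential $\psi$ with $\sup\psi=0$. The norm $\|\psi\|_\infty$ is bounded in terms of $\|\omega_\psi^n/\omega^n\|_{L^2(\omega^n)}$. By uniqueness, $\psi\in\mathcal H$ if the volume form is $K$-invariant.
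* **(T)** [Ti] There is $\kappa\in(0,1]$ such that $\int e^{-\kappa\psi}\omega^n\le C$ for all Kähler potentials with $\sup\psi=0$.
* **(EK)** [Wa, TWWY] Bounds on $\|\varphi\|_\infty$, $\mathrm{tr}_\omega\omega_\varphi$ and $\|\log(\omega_\varphi^n/\omega^n)\|_{C^1}$ give a bound on $\|\varphi\|_{C^{2,\gamma}}$ for some $\gamma>0$.

For uniqueness and the converse implication in Theorem 2 we quote [La1, La2, AJL], as Han–Liu do. These results are stated in Section 5 and play no role in the existence proof.

## 2. Weighted calculus

Fix $\varphi\in\mathcal H$. Unless marked otherwise, norms, traces and $\Delta=\mathrm{tr}\,dd^c$ refer to $\omega_\varphi$. Latin subscripts denote components and covariant derivatives in an $\omega_\varphi$-unitary frame $(e_i)$. Repeated indices are summed. Functions are real and $K$-invariant. Put
$$\lambda=\log v,\qquad V=\lambda(m),\qquad \mu=\mu_\varphi=e^V\omega_\varphi^n=e^F\omega^n,\qquad u=\mathrm{tr}\,\omega .$$
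Note that $u$ is the trace of the *fixed* form with respect to $\omega_\varphi$.

Let $Z^\alpha$ be the holomorphic $(1,0)$-fields with $\iota_{Z^\alpha}\omega=\sqrt{-1}\,\bar\partial m_0^\alpha$. Then $m^\alpha=m_0^\alpha+Z^\alpha\varphi$, the components of $Z^\alpha$ are $m^\alpha_{\bar i}$, and $m^\alpha_{ij}=0$. For invariant $f$, the function $Z^\alpha f$ is real.

An *equivariant form* is a closed real invariant $(1,1)$-form $\chi$ together with functions $m^\alpha_\chi$ such that $\iota_{Z^\alpha}\chi=\sqrt{-1}\,\bar\partial m_\chi^\alpha$. We use $\omega_\psi$ with $m^\alpha_\psi$, the form $dd^cf$ with $Z^\alpha f$, and $\mathrm{Ric}\,\omega$ with $-\Delta_\omega m_0^\alpha$. Define
$$\Lambda\chi=\mathrm{tr}\,\chi+\lambda_\alpha(m)\,m_\chi^\alpha,\qquad Lf=\Lambda\,dd^cf=\Delta f+V_{\bar i}f_i=\Delta f+V_if_{\bar i}.$$
The operator $L$ obeys the maximum principle, and $\int g\,Lf\,\mu=-\int f_ig_{\bar i}\,\mu$. When $\varphi$ varies in the direction $f$,
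$$\dot m^\alpha=Z^\alpha f,\qquad \dot F=Lf,\qquad \dot\mu=(Lf)\,\mu.\tag{2}$$

The equivariant form
$$\mathrm{Ric}_V:=\mathrm{Ric}\,\omega-dd^cF=\mathrm{Ric}\,\omega_\varphi-dd^cV$$
has moment map $-\Delta_\omega m_0^\alpha-Z^\alpha F=-Lm^\alpha$. To see this equality, take the Lie derivative of $\mu=e^F\omega^n$ along $Z^\alpha$. Expanding $\Delta V$ now gives $S_v=v(m)\,\Lambda\mathrm{Ric}_V$.

For an equivariant form $\theta$, called the *twist*, and $q\in C^\infty(P)$, put
$$R_{\theta,q}(\varphi)=LF-\Lambda(\mathrm{Ric}\,\omega-\theta)+q(m).$$
Thus $dM(\varphi)f=\int f\,R_{0,w/v}(\varphi)\,\mu$.

In the next two lemmas, $C$ is independent of $\varphi$ and $\psi$.

**Lemma 3 (barriers).** *We have $L\varphi\le C-u$. If $\psi\in\mathcal H$ and $\omega_\psi^n=f^n\omega_\varphi^n$ with $f>0$, then $L(\psi-\varphi)\ge nf-C$.*

*Proof.* We have $L(\psi-\varphi)=\mathrm{tr}\,\omega_\psi-n+\lambda_\alpha(m)(m_\psi^\alpha-m^\alpha)$. The last term is bounded, since both moment maps take values in $P$. Take $\psi=0$ for the first claim. Use the arithmetic–geometric mean inequality for the second. ∎

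Let $\Gamma=\nabla^{\omega_\varphi}-\nabla^\omega$, with the mixed norm $|\Gamma|^2=\sum_{i,k}|\Gamma(e_k,e_i)|_\omega^2$.

**Lemma 4 (Chern–Lu).** *For any fixed $(1,1)$-form $\chi$,*
$$Lu\ge|\Gamma|^2-F_{i\bar j}\,\omega_{j\bar i}-C(1+u^2),\tag{3}$$
$$|\partial u|^2\le u|\Gamma|^2,\qquad |\partial\,\mathrm{tr}\,\chi|\le C\|\chi\|_{C^1(\omega)}\big(u^{1/2}|\Gamma|+u^{3/2}\big).\tag{4}$$

*Proof.* The Chern–Lu formula [Lu] for the identity map $(X,\omega_\varphi)\to(X,\omega)$ reads
$$\Delta u=|\Gamma|^2+(\mathrm{Ric}\,\omega_\varphi)_{i\bar j}\,\omega_{j\bar i}-\mathrm{Rm}(\omega)_{i\bar ij\bar j}.$$
We have $Lu=\Delta u+\lambda_\alpha Z^\alpha u$, and
$$(\mathrm{Ric}\,\omega_\varphi)_{i\bar j}=(\mathrm{Ric}\,\omega)_{i\bar j}-F_{i\bar j}+\lambda_\alpha m^\alpha_{i\bar j}+\lambda_{\alpha\beta}m_i^\alpha m^\beta_{\bar j},$$
$$Z^\alpha u=\mathrm{tr}\,dd^cm_0^\alpha-m^\alpha_{i\bar j}\,\omega_{j\bar i}.$$
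The terms containing $m^\alpha_{i\bar j}$ cancel. The quantity $m_i^\alpha m^\beta_{\bar j}\omega_{j\bar i}=\langle Z^\beta,Z^\alpha\rangle_\omega$ is bounded. The curvature terms of $\omega$ are $O(u^2)$, and $\mathrm{tr}\,dd^cm_0^\alpha=O(u)$. This proves (3).

For (4), write
$$(\mathrm{tr}\,\chi)_k=(\nabla^\omega_k\chi)_{i\bar i}-\Gamma_{ki}^l\,\chi_{l\bar i}$$
and apply Cauchy–Schwarz, using $\sum_i|e_i|_\omega^2=u$. The first term vanishes when $\chi=\omega$. ∎

## 3. The a priori estimate

**Proposition 5.** *Let $\varphi\in\mathcal H$ satisfy $R_{\theta,q}(\varphi)=0$, $\sup\varphi=0$ and $\int F\mu\le C_0$. Then $\omega_\varphi\ge C^{-1}\omega$ and $\|\varphi\|_{C^k}\le C_k$ for all $k\ge1$. The constants depend only on $X,\omega,T,v,P,C_0$ and on $C^\infty$ bounds for $\theta,m_\theta,q$.*

*Proof.* Below, $c$ and $C$ are positive constants with this dependence. The equation has the form
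$$LF=\mathrm{tr}\,\chi+r(x,m(x)),\tag{5}$$
where $\chi=\mathrm{Ric}\,\omega-\theta$ and $r\in C^\infty(X\times P)$ are bounded in $C^\infty$.

**Step 1: $\varphi$ and $F$ are bounded.** Choose $A\ge1$ with $|\mathrm{tr}\,\chi|\le(A-1)u$. By Lemma 3,
$$L(F-A\varphi)\ge-C,\qquad L(F+A\varphi)\le C-u.\tag{6}$$

Put $H=F-(A+1)\varphi\ge F$. The elementary inequalities
$$|F|e^F\le Fe^F+1,\qquad -\kappa\varphi\,e^F\le Fe^F+e^{-\kappa\varphi},$$
together with (T), give $\int|H|\,\omega_\varphi^n\le C$. By (Y), solve
$$\omega_\psi^n=b\,(1+H^2)^{1/2}\,\omega_\varphi^n,\qquad\sup\psi=0.$$
The normalizing constant satisfies $c\le b\le1$.

Let $\varepsilon=\kappa/4$. Since $H+\varepsilon\psi=(F-A\varphi)+\varepsilon(\psi-\varphi)-(1-\varepsilon)\varphi$, Lemma 3 and (6) give
$$L(H+\varepsilon\psi)\ge c\,|H|^{1/n}-C.$$
So $H\le C$ at a maximum point of $H+\varepsilon\psi$. As $\psi\le0$, it follows that
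$$H\le C-\varepsilon\psi\quad\text{on }X.\tag{7}$$

By (T), $\int e^{4H}\omega^n\le C$. The densities of $\omega_\varphi^n$ and $\omega_\psi^n$ with respect to $\omega^n$ are at most $C(1+e^{2H})$, so they are bounded in $L^2$. By (Y), $\varphi$ and $\psi$ are bounded. Then (7) gives $F\le C$.

At a minimum point of $F+A\varphi$, (6) gives $u\le C$. Since $u\ge ne^{(V-F)/n}$, we get $F\ge-C$ at that point, and hence everywhere.

The ratio $\omega_\varphi^n/\omega^n$ is now bounded above and below. Consequently
$$u\ge c,\qquad |LF|\le Cu,\qquad |\partial m^\alpha|^2=|Z^\alpha|^2\le C\,\mathrm{tr}_\omega\omega_\varphi\le Cu^{n-1}.\tag{8}$$

**Step 2: $u$ is bounded in every $L^p$.** For $A'$ large, the bounded function $U=F^2-A'\varphi\ge0$ satisfies $LU\ge2|\partial F|^2+u-C$. Put $W=e^U\ge1$. Since $LW=W(LU+|\partial U|^2)$ and $|\partial F|^2+|\partial U|^2\ge2|\partial F||\partial U|$, we obtain
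$$LW\ge2|\partial F||\partial W|+|\partial F|^2+u-C.\tag{9}$$
By Lemma 4 and (8),
$$L\log u\ge-u^{-1}F_{i\bar j}\,\omega_{j\bar i}-Cu.\tag{10}$$

Fix $p\ge1$. Let $y=\log u+BW$, with $B>0$ to be chosen, and let $f=e^{py}/u$. As $\omega$ is closed, $\omega_{j\bar i,\bar j}=u_{\bar i}$. Integration by parts gives
$$\int fF_{i\bar j}\,\omega_{j\bar i}\,\mu=-\int F_i\big(\omega_{j\bar i}f_{\bar j}+fu_{\bar i}+f\omega_{j\bar i}V_{\bar j}\big)\mu .$$
The $V_{\bar j}$ are the components of $\lambda_\alpha Z^\alpha$, which has bounded $\omega$-length. Hence $|F_i\omega_{j\bar i}V_{\bar j}|\le Cu^{1/2}|\partial F|\le Cu|\partial F|$. Also,
$$\partial\log f=(p-1)\partial y+B\,\partial W,\qquad\partial\log u=\partial y-B\,\partial W.$$
Therefore
$$\int e^{py}u^{-1}F_{i\bar j}\,\omega_{j\bar i}\,\mu\le\int e^{py}|\partial F|\big(p|\partial y|+2B|\partial W|+C\big)\mu.\tag{11}$$

Insert (9), (10) and (11) into the identity $\int e^{py}(p|\partial y|^2+Ly)\,\mu=0$. The terms containing $|\partial W|$ cancel, leaving
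$$0\ge\int e^{py}\Big(p|\partial y|^2-p|\partial F||\partial y|+B|\partial F|^2-C|\partial F|+(B-C)u-BC\Big)\mu,$$
with $C$ independent of $B$ and $p$.

Take $B=p+C+1$. By completing squares, the first four terms in the bracket sum to at least $-C^2$. So $\int e^{py}u\,\mu\le C_p\int e^{py}\mu$. As $W$ is bounded, this gives $\int u^{p+1}\mu\le C_p'\int u^p\mu$. Hölder's inequality then bounds $\int u^{p+1}\mu$.

**Step 3: $u$ and $|\partial F|$ are bounded.** Bochner's formula for $L$ is
$$L|\partial F|^2=|F_{ij}|^2+|F_{i\bar j}|^2+2\,\mathrm{Re}\big((LF)_iF_{\bar i}\big)+(\mathrm{Ric}_V)_{i\bar j}F_{\bar i}F_j-\mathrm{Re}\big(V_{ij}F_{\bar i}F_{\bar j}\big).$$
Substitute $\mathrm{Ric}_V=\mathrm{Ric}\,\omega-dd^cF$. For any smooth function $h=h(F)$, the product rule gives
$$e^{-h}L\big(e^h|\partial F|^2\big)=|F_{ij}+h'F_iF_j|^2+|F_{i\bar j}|^2+(2h'-1)F_{i\bar j}F_{\bar i}F_j+h''|\partial F|^4+E,$$
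where
$$E=2\,\mathrm{Re}\big((LF)_iF_{\bar i}\big)+(\mathrm{Ric}\,\omega)_{i\bar j}F_{\bar i}F_j-\mathrm{Re}\big(V_{ij}F_{\bar i}F_{\bar j}\big)+h'\,|\partial F|^2LF.$$

Take $h=(F+\varepsilon_1F^2)/2$, where $\varepsilon_1>0$ is a uniform constant with $4\varepsilon_1F^2\le1$. Then $h''=\varepsilon_1$, and
$$\big|(2h'-1)F_{i\bar j}F_{\bar i}F_j\big|\le\tfrac12|F_{i\bar j}|^2+\tfrac{\varepsilon_1}2|\partial F|^4.$$
To estimate $E$, differentiate (5) and use (4), (8) and $V_{ij}=\lambda_{\alpha\beta}m_i^\alpha m_j^\beta$. We obtain
$$L\big(e^h|\partial F|^2\big)\ge c|F_{i\bar j}|^2+c|\partial F|^4-C\Big(u^{1/2}|\Gamma||\partial F|+u^{3n/2}|\partial F|+u^n|\partial F|^2\Big).$$
On the other hand, (3) gives
$$Lu\ge|\Gamma|^2-u|F_{i\bar j}|-Cu^2.$$
Add these two inequalities. By Young's inequality, the positive terms absorb the terms linear in $|\Gamma|$ and $|F_{i\bar j}|$, and then the lower powers of $|\partial F|$. Thus $Q=e^h|\partial F|^2+u$ satisfies
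$$LQ\ge c|\partial F|^4-Cu^{2n}.\tag{12}$$

By (Y), solve
$$\omega_{\psi'}^n=b'\,u^{2n^2}\omega_\varphi^n,\qquad\sup\psi'=0.$$
By Steps 1 and 2, the normalizing constant satisfies $c\le b'\le C$, and the density is bounded in $L^2$. So $\psi'$ is bounded. Lemma 3 gives $L(\psi'-\varphi)\ge cu^{2n}-C$. For a large uniform constant $B'$, (12) therefore yields
$$L\big(Q+B'(\psi'-\varphi)\big)\ge c|\partial F|^4+u^{2n}-C.$$
Hence $Q\le C$ at a maximum point of $Q+B'(\psi'-\varphi)$. Since $\psi'-\varphi$ is bounded, $Q\le C$ everywhere.

**Step 4: higher derivatives.** By Step 3 and (8), $C^{-1}\omega\le\omega_\varphi\le C\omega$, and $\log(\omega_\varphi^n/\omega^n)=F-V$ is bounded in $C^1$. By (EK), $\varphi$ is bounded in $C^{2,\gamma}$.

Suppose $\varphi$ is bounded in $C^{k,\gamma}$ with $k\ge2$. Schauder estimates for (5) bound $F$ in $C^{k,\gamma}$, so $F-V$ is bounded in $C^{k-1,\gamma}$. Differentiating $\log(\omega_\varphi^n/\omega^n)=F-V$ and applying Schauder estimates again bounds $\varphi$ in $C^{k+1,\gamma}$. ∎

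## 4. Existence

### 4.1. Linearization

**Lemma 6.** *If $R_{\theta,q}(\varphi)=0$ and $\theta>0$, then the derivative $\mathcal D$ of $R_{\theta,q}$ at $\varphi$ is an isomorphism*
$$C^{4,\gamma}(X)^K/\mathbb R\longrightarrow\Big\{g\in C^{0,\gamma}(X)^K:\int g\,\mu=0\Big\}.$$

*Proof.* Write $R=R_{\theta,q}=-\Lambda\eta+q(m)$ with $\eta=\mathrm{Ric}_V-\theta$. Vary $\varphi$ in the direction $f$. By (2), $\dot m^\alpha=m_i^\alpha f_{\bar i}$ and $\dot\eta=-dd^cLf$. Hence
$$\mathcal Df=L^2f+\eta_{i\bar j}f_{\bar ij}+(q_\beta-\lambda_{\alpha\beta}m_\eta^\alpha)\,m^\beta_if_{\bar i}.$$
Now differentiate $R=0$ on $X$. Using $d\eta=0$ and $(m_\eta^\alpha)_i=\eta_{i\bar j}m_j^\alpha$, we get
$$(q_\beta-\lambda_{\alpha\beta}m_\eta^\alpha)\,m_i^\beta=\eta_{i\bar j,j}+V_j\eta_{i\bar j}.$$
Therefore
$$\mathcal Df=L^2f+e^{-V}\big(e^V\eta_{i\bar j}f_{\bar i}\big)_j.$$
Taking real parts shows that $\mathcal D$ is the restriction to invariant functions of a real elliptic operator that commutes with $K$ and is self-adjoint for $\mu$.

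Commuting derivatives gives
$$(Lf)_{\bar j}=e^{-V}(e^Vf_{\bar i\bar j})_i-(\mathrm{Ric}_V)_{i\bar j}f_{\bar i}.$$
Multiplying by $f_j$ and integrating, we find $\int(Lf)^2\mu=\int\big(|f_{ij}|^2+(\mathrm{Ric}_V)_{i\bar j}f_{\bar i}f_j\big)\mu$. So
$$\int f\,\mathcal Df\,\mu=\int\big(|f_{ij}|^2+\theta_{i\bar j}f_{\bar i}f_j\big)\mu.$$
The kernel of $\mathcal D$ thus consists of the constants. The Fredholm alternative and averaging over $K$ finish the proof. ∎

### 4.2. The penalty functional and compactness

For $\psi,\varphi\in\mathcal H$, put $f=\varphi-\psi$ and $\varphi_s=\psi+sf$. Define
$$\mathcal J_\psi(\varphi)=\int_0^1s\int|\partial f|^2_{\varphi_s}\,\mu_{\varphi_s}\,ds=\int_0^1\!\!\int f\,\mu_{\varphi_s}\,ds-\int f\,\mu_\varphi,\qquad\mathcal J=\mathcal J_0.$$
The two expressions agree by (2) and integration by parts in $s$. For $v=1$, this is $I-J$ with base point $\omega_\psi$. The first expression therefore gives
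$$cJ\le\mathcal J\le CJ,\qquad\int_0^1\!\!\int|\partial f|^2_{\varphi_s}\,\mu_{\varphi_s}\,ds\le C\mathcal J_\psi(\varphi),\tag{13}$$
where the last inequality comes from $I\le(n+1)(I-J)$.

Since $L$ is symmetric, the one-form $g\mapsto\int g\,\mu_\varphi$ on $\mathcal H$ is closed, and $\int_0^1\!\int f\mu_{\varphi_s}ds$ is its primitive. Hence, for any fixed smooth invariant $\rho$,
$$d\mathcal J_\psi(\varphi)g=\int g\,L(\psi-\varphi)\,\mu,\qquad d\Big(\int\rho\,\mu_\varphi\Big)g=\int g\,L\rho\,\mu.\tag{14}$$
Here $L(\psi-\varphi)=\Lambda\omega_\psi-n-\lambda_\alpha(m)m^\alpha$ and $L\rho=\Lambda\,dd^c\rho$. So adding these functionals to $M$ preserves the form $R_{\theta,q}=0$ of the critical point equation. They add $\omega_\psi$ and $dd^c\rho$, respectively, to the twist.

We also have
$$\Big|\int\rho\,(\mu_\varphi-\mu_\psi)\Big|=\Big|\int_0^1\!\!\int\langle\partial\rho,\partial f\rangle_{\varphi_s}\,\mu_{\varphi_s}\,ds\Big|\le C_\rho\,\mathcal J_\psi(\varphi)^{1/2}.\tag{15}$$
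This follows from Cauchy–Schwarz and (13), because $\int|\partial\rho|^2_{\varphi_s}\mu_{\varphi_s}$ is at most a constant times $\int\omega\wedge\omega_{\varphi_s}^{n-1}=\int\omega^n$.

For the rest of this section, assume that $M$ is bounded below on $\mathcal H$. Since $s\mapsto M(\varphi+s)$ is affine, $M$ is then invariant under adding constants.

By (2), the differential of $\int F\mu$ is $g\mapsto\int g\,LF\,\mu$. Integrating $dM$ along $s\varphi$ gives the Chen–Tian formula
$$M(\varphi)=\int F\mu+\int_0^1\!\!\int\varphi\Big(\frac wv(m_{s\varphi})-\Lambda_{s\varphi}\mathrm{Ric}\,\omega\Big)\mu_{s\varphi}\,ds+\text{const}.$$
If $\sup\varphi=0$, the double integral is bounded in absolute value by $C\sum_{j=0}^n\int(-\varphi)\,\omega_\varphi^j\wedge\omega^{n-j}$. These integrals increase with $j$, by integration by parts. The last one is at most $I(\varphi)+C$, by (T). Thus
$$\int F\mu\le M(\varphi)+C\mathcal J(\varphi)+C.$$
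Proposition 5 now gives the following.

**Compactness.** *Suppose that $R_{\theta_j,q_j}(\varphi_j)=0$, that $(\theta_j,m_{\theta_j},q_j)\to(\theta,m_\theta,q)$ smoothly, and that $M(\varphi_j)$ and $\mathcal J(\varphi_j)$ are bounded above. Then a subsequence of $\varphi_j-\sup\varphi_j$ converges smoothly to some $\varphi\in\mathcal H$ with $R_{\theta,q}(\varphi)=0$.*

### 4.3. Smooth minimizers

**Proposition 7.** *If $M$ is bounded below on $\mathcal H$, then for every $t>0$ the functional $N=M+t\mathcal J$ attains its minimum on $\mathcal H$.*

*Proof.* An upper bound on $N$ bounds both $M$ and $\mathcal J$. By compactness, it suffices to find a minimizing sequence consisting of critical points of $N$. So fix $\psi\in\mathcal H$ and $\varepsilon>0$. We shall find a critical point $\varphi$ of $N$ with $N(\varphi)\le N(\psi)+\varepsilon$.

Write $dN(\psi)g=\int g\,R_\psi\,\mu_\psi$. Since $N$ is invariant under adding constants, $\int R_\psi\,\mu_\psi=0$. So the linear equation $L_\psi\rho=-R_\psi$ has a smooth invariant solution $\rho$. Choose $a>0$ so large that $a\omega_\psi+dd^c\rho>0$ and, using (15),
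$$\Pi(\varphi):=a\mathcal J_\psi(\varphi)+\int\rho\,(\mu_\varphi-\mu_\psi)+\varepsilon\ \ge0\quad\text{for all }\varphi\in\mathcal H.$$

For $\tau\in[0,1]$, put $N_\tau=N+\tau\Pi$. Its critical point equation is $R_{\theta_\tau,q_\tau}=0$, with data affine in $\tau$ and
$$\theta_\tau=t\omega+\tau(a\omega_\psi+dd^c\rho)>0.$$
Let $\Sigma$ be the set of $\tau\in[0,1]$ for which $N_\tau$ has a critical point $\varphi\in\mathcal H$ with $N_\tau(\varphi)\le N(\psi)+\varepsilon$.

By (14), $\psi$ is a critical point of $N_1$, and $N_1(\psi)=N(\psi)+\varepsilon$. So $1\in\Sigma$. Since $N\le N_\tau$, compactness shows that $\Sigma$ is closed.

Suppose that $\tau_0=\min\Sigma>0$, and take a corresponding critical point. The map $(\varphi,\tau)\mapsto e^FR_{\theta_\tau,q_\tau}(\varphi)$ takes values in the fixed space of invariant functions of $\omega^n$-mean zero, because $N_\tau$ is invariant under adding constants. By Lemma 6 and the implicit function theorem, the critical point extends to a $C^1$ curve $\varphi_\tau\in C^{4,\gamma}$ of critical points for $\tau$ near $\tau_0$. They are smooth by the bootstrap of Step 4. As $\varphi_\tau$ is critical,
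$$\frac d{d\tau}N_\tau(\varphi_\tau)=\Pi(\varphi_\tau)\ge0.$$
So $\Sigma$ contains every $\tau$ slightly smaller than $\tau_0$, a contradiction. Hence $0\in\Sigma$, as required. ∎

### 4.4. Proof of Theorem 1

The hypothesis implies that $M$ is bounded below.

We first check that $M$ is $G$-invariant. Let $\sigma\in G$. It preserves $\mathcal H$, since it centralizes $K$. The map $\sigma^*m_\varphi$ is a moment map for $\sigma^*\omega_\varphi$ with image $P$, so it equals $m_{\sigma\cdot\varphi}$. Hence $\sigma$ preserves $dM$, and $M(\sigma\cdot\varphi)-M(\varphi)$ is independent of $\varphi$. Iterating $\sigma^{\pm1}$ and using the lower bound shows that this constant is zero.

For $t>0$, let $\varphi_t$ minimize $M+t\mathcal J$. Comparison with $0$ gives $M(\varphi_t)\le0$. Comparison with $\sigma\cdot\varphi_t$ gives $\mathcal J(\varphi_t)\le\mathcal J(\sigma\cdot\varphi_t)$ for every $\sigma\in G$. By (13) and coercivity,
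$$\mathcal J(\varphi_t)\le C\,J_G(\varphi_t)\le C\delta^{-1}\big(M(\varphi_t)+C\big)\le C',$$
uniformly in $t$.

The twist in the equation for $\varphi_t$ is $t\omega$, and its data converge smoothly to those of (1) as $t\to0$. By compactness, after adding constants, a sequence $\varphi_{t_j}$ with $t_j\to0$ converges smoothly to a solution $\varphi\in\mathcal H$ of (1). Passing to the limit in $M(\varphi_t)\le M(\psi)+t\mathcal J(\psi)$ shows that $\varphi$ minimizes $M$. ∎

## 5. Proof of Theorem 2

Let $\mathrm{Aut}_r^T$ be the identity component of $\mathrm{Aut}_T(X)\cap\mathrm{Aut}_r(X)$. It is normal in $\mathrm{Aut}_T(X)$. Its maximal compact tori are exactly the maximal compact tori of $\mathrm{Aut}_r(X)$ that contain $T$.

For $v,w_0>0$ and $w=w_0\ell_{\rm ext}$, we use the following published results.

* **(a)** [La2, Theorem 2] Any two $T$-invariant solutions of (1) in $[\omega]$ differ by an element of $\mathrm{Aut}_r^T$.
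* **(b)** [La1, Corollary B.1] Every such solution is invariant under a maximal compact torus of $\mathrm{Aut}_r^T$.
* **(c)** [AJL, Theorem 1 and Section 6] Let $T'\supset T$ be a maximal compact torus of $\mathrm{Aut}_r(X)$. If (1) has a $T'$-invariant solution, then $M\ge\delta J_{T'_{\mathbb C}}-C$ on smooth $T'$-invariant potentials. The Chen–Tian formula gives the largest $d_1$-lower semicontinuous extension of $M$ to $\mathcal E^1_{T'}$.

In (c), the weights are pulled back to the moment polytope of $T'$, which changes neither (1) nor $M$. The inequality in (c) passes to $\mathcal E^1_{T'}$, with new constants. Indeed, on potentials of zero Monge–Ampère energy, $J_{T'_{\mathbb C}}$ is comparable, up to multiplicative and additive constants, to the $d_1$-distance from the orbit of $0$ [DR, Section 5]. That distance is $d_1$-continuous.

**(ii) implies (i).** Apply Theorem 1 with $G=\mathbb T$, and then (a).

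**(i) implies (ii).** It remains only to match the groups in (c) with those in the statement.

Maximal compact tori of a connected Lie group are conjugate. Since $\mathrm{Aut}_r^T$ is normal in $\mathrm{Aut}_T(X)$, the group $K$ therefore contains a maximal compact torus $T'$ of $\mathrm{Aut}_r^T$. By (b) and conjugacy, (1) has a $T'$-invariant solution. By (c), it suffices to prove that
$$J_{\mathbb T}(\varphi)\le J_{T'_{\mathbb C}}(\varphi)\qquad\text{for }\varphi\in\mathcal E^1_K.\tag{16}$$

For $\xi\in\mathrm{Lie}\,T'$, put $j(\xi)=J(\exp(\sqrt{-1}\,\xi)\cdot\varphi)$, so that $J_{T'_{\mathbb C}}(\varphi)=\inf j$. The function $j$ is convex. Indeed, for smooth $\varphi$, each line in $\mathrm{Lie}\,T'$ gives a path of potentials with $\ddot\varphi_s=|\partial\dot\varphi_s|^2_{\varphi_s}$, along which $\frac{d^2}{ds^2}J(\varphi_s)=\int\ddot\varphi_s\,\omega^n\ge0$. The general case follows by decreasing approximation with smooth invariant potentials.

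The normalizer $N_K(T')$ acts on $\mathrm{Lie}\,T'$ through a finite group. It preserves $j$, since $\omega$ and $\varphi$ are $K$-invariant. So the average $\bar\xi$ of $\xi$ under this group satisfies $j(\bar\xi)\le j(\xi)$.

Let $K'$ be the identity component of $K\cap\mathrm{Aut}_r^T$. It is normal in $K$ and has maximal torus $T'$, so $K=K'N_K(T')$. The vector $\bar\xi$ is fixed by the Weyl group of $K'$, hence by $K'$, and hence by $K$. Thus $\exp(\sqrt{-1}\,\bar\xi)\in\mathbb T$, and $J_{\mathbb T}(\varphi)\le j(\bar\xi)\le j(\xi)$. This proves (16). ∎

## References

[AJL] V. Apostolov, S. Jubert, A. Lahdili, *Weighted K-stability and coercivity with applications to extremal Kähler and Sasaki metrics*, Geom. Topol. 27 (2023). Numbering as in arXiv:2104.09709.

[BM] S. Bando, T. Mabuchi, *Uniqueness of Einstein Kähler metrics modulo connected group actions*, Adv. Stud. Pure Math. 10 (1987).

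[BDL] R. Berman, T. Darvas, C. H. Lu, *Regularity of weak minimizers of the K-energy and applications to properness and K-stability*, Ann. Sci. Éc. Norm. Supér. 53 (2020).

[BJ] S. Boucksom, M. Jonsson, *On the Yau–Tian–Donaldson conjecture for weighted cscK metrics*, arXiv:2509.15016.

[Ch] X. Chen, *On the existence of constant scalar curvature Kähler metric: a new perspective*, Ann. Math. Qué. 42 (2018).

[CC] X. Chen, J. Cheng, *On the constant scalar curvature Kähler metrics (I), (II)*, J. Amer. Math. Soc. 34 (2021).

[DR] T. Darvas, Y. Rubinstein, *Tian's properness conjectures and Finsler geometry of the space of Kähler metrics*, J. Amer. Math. Soc. 30 (2017).

[DJL] E. Di Nezza, S. Jubert, A. Lahdili, *Weighted cscK metric (I): a priori estimates*, arXiv:2407.09929; *(II): the continuity method*, arXiv:2503.22183.

[GP] B. Guo, D. H. Phong, *Uniform entropy and energy bounds for fully non-linear equations*, Comm. Anal. Geom. 32 (2024).

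[HL] J. Han, Y. Liu, *On the existence of weighted-cscK metrics*, arXiv:2406.10939.

[Ha] Y. Hashimoto, *Existence of twisted constant scalar curvature Kähler metrics with a large twist*, Math. Z. 292 (2019).

[He] W. He, *On Calabi's extremal metric and properness*, Trans. Amer. Math. Soc. 372 (2019).

[JP] S. Jubert, C.-M. Pan, *Extremal Sasaki manifolds and weighted K-stability*, arXiv:2610.10216.

[Ko] S. Kołodziej, *The complex Monge–Ampère equation*, Acta Math. 180 (1998).

[La1] A. Lahdili, *Kähler metrics with constant weighted scalar curvature and weighted K-stability*, Proc. London Math. Soc. 119 (2019).

[La2] A. Lahdili, *Convexity of the weighted Mabuchi functional and the uniqueness of weighted extremal metrics*, Math. Res. Lett. 30 (2023). Numbering as in arXiv:2007.01345.

[Lu] Y.-C. Lu, *Holomorphic mappings of complex manifolds*, J. Differential Geom. 2 (1968).

[Ti] G. Tian, *On Kähler–Einstein metrics on certain Kähler manifolds with $C_1(M)>0$*, Invent. Math. 89 (1987).

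[TWWY] V. Tosatti, Y. Wang, B. Weinkove, X. Yang, *$C^{2,\alpha}$ estimates for nonlinear elliptic equations in complex and almost complex geometry*, Calc. Var. Partial Differential Equations 54 (2015).

[Wa] Y. Wang, *On the $C^{2,\alpha}$ regularity of the complex Monge–Ampère equations*, Math. Res. Lett. 19 (2012).

[Ya] S.-T. Yau, *On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation, I*, Comm. Pure Appl. Math. 31 (1978).
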